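\documentclass{article}
\usepackage[american]{babel}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\K}{\mathbb{K}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Lin}{Lin}
\DeclareMathOperator{\Bil}{Bil}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\spann}{span}

\begin{document}
\title{A short proof of the Neeb--Wagemann description\\
of $2$-cocycles on current algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Neeb and Wagemann characterized the $2$-cocycles with trivial coefficients on a
current algebra $A\otimes\fk$, where $\fk$ is any Lie algebra and $A$ is any
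unital commutative associative algebra over a field of characteristic not $2$.
We prove their theorem by two substitutions of the unit of $A$ into the cocycle
identity. We then derive their description of the $2$-boundaries, their exact
sequence for the second cohomology, and their criterion for the existence of
coupled cocycles.

\medskip\noindent
AMS-Class: 17B56, 17B65
\end{abstract}

\section*{Introduction}

Fix a field $\K$ of characteristic different from $2$, a Lie algebra $\fk$ over
$\K$, and a commutative associative $\K$-algebra $A$ with unit $\one$. The
associated \emph{current algebra} is $\fg:=A\otimes\fk$. Abbreviating
$a\otimes x$ to $ax$, its bracket reads $[ax,by]=ab[x,y]$. An alternating
bilinear map $f$ from $\fg\times\fg$ to a vector space $\fz$ is a
\emph{$2$-cocycle} if
\begin{equation}\label{eq:coc}
f(ab[x,y],cz)+f(bc[y,z],ax)+f(ca[z,x],by)=0
\end{equation}
for all $a,b,c\in A$ and $x,y,z\in\fk$.

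Neeb and Wagemann \cite{NW} split $f$ into three components $f_1,f_2,f_3$ and
translate \eqref{eq:coc} into four conditions (a)--(d) on them. This is their
main theorem, reproduced as Theorem~\ref{thm:main} below. The purpose of this
note is to give it a short proof in the same generality.

The argument runs as follows. We view $f$ as a linear map $\tilde f$ from
$A\otimes A$ to the bilinear maps on $\fk$. Setting $c=\one$ in \eqref{eq:coc}
shows that $\tilde f(t)$ is $\fk$-invariant whenever $t$ lies in the kernel of
the multiplication $A\otimes A\to A$. This one statement is the conjunction of
(a) and (d). Once it holds, the variables $x,y,z$ drop out of \eqref{eq:coc},
which becomes a single equation between $3$-cochains of $\fk$. The case
$b=c=\one$ of that equation is (c), and what remains of it is (b).

Section~\ref{sec1} contains the definitions and Section~\ref{sec2} the proof.
In Section~\ref{sec3} we deduce the exact sequence for $H^2(\fg,\fz)$ from
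\cite[Thm.~4.2]{NW}, with arbitrary $\fz$. Section~\ref{sec4} gives an example.
All these results are due to Neeb and Wagemann, and our contribution is the
proof. No result of \cite{NW} is assumed.

For finite-dimensional simple $\fk$ in characteristic zero, the central
extensions of $\fg$ were determined by Kassel and Loday \cite{KL}. General $\fk$
was studied by Haddi \cite{Ha} and Zusmanovich \cite{Zu94}, and then in
\cite{NW}. The proof in \cite{NW} is homological. It first uses an identity among
six boundaries to show that the projection to the third component preserves the
space $B_2(\fg)$ of $2$-boundaries (Lemma~2.2 there). It then computes the three
projections of $B_2(\fg)$ (Lemma~2.3), reassembles $B_2(\fg)$ from them
(Theorem~2.4), and dualizes. We need none of these steps, and the description of
$B_2(\fg)$ becomes a corollary.

Cornulier \cite[App.~B]{Co} reformulates the results of \cite{NW}, starting from
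their description of $B_2(\fg)$. He also points out that they contradict the
formula of \cite{Zu94}. A short argument for a different description of the
cocycles is given in \cite[Thm.~1]{Zu10}. That description leaves no room for
coupled cocycles, so it cannot serve as a proof of Theorem~\ref{thm:main} (see
Section~\ref{sec4}). A recent application of the theorem appears in \cite{JW}.

The ingredients of our proof are familiar. The case $c=\one$ of \eqref{eq:coc}
is Cartan's formula $\mathcal L_zf=d\,i_zf$ for a constant current $z$. The action
of the constants is exploited for loop algebras in \cite[\S4.2]{PS} and, through
coinvariants, in \cite{Ha}. The closest precedent is the proof of
\cite[Lemma~2.3]{NW}. There, boundaries of the form
$\partial(ax\wedge by\wedge z)$ give (a), and they give (d) with the help of the
six-term identity. The simplification comes from applying Cartan's formula to the
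whole kernel of the multiplication, before anything else is done.

\subsection*{Notation}

We follow the notation of \cite{NW} and cite it by the numbering of the arXiv
version. We identify $\fk$ with $\one\otimes\fk$ and put $\fk':=[\fk,\fk]$ and
$\fg':=[\fg,\fg]=A\otimes\fk'$. The spaces of bilinear, symmetric bilinear and
alternating bilinear maps $\fk\times\fk\to\fz$ are $\Bil(\fk,\fz)$,
$\Sym^2(\fk,\fz)$ and $\Alt^2(\fk,\fz)$. The symbols $C^p,Z^p,B^p,H^p$ refer to
cohomology with trivial coefficients, with the signs
\[
d_\fk\ell(x,y)=-\ell([x,y]),\qquad
d_\fk\omega(x,y,z)=-\omega([x,y],z)-\omega([y,z],x)-\omega([z,x],y).
\]
For a vector space $V$, the subspaces $\Lambda^2(V)$ and $S^2(V)$ of $V\otimes V$
are spanned by the tensors $v\wedge w:=\frac12(v\otimes w-w\otimes v)$ and
$v\vee w:=\frac12(v\otimes w+w\otimes v)$, respectively. For $a,b,c\in A$ we set
\[
T(a,b,c):=ab\wedge c+bc\wedge a+ca\wedge b,\qquad
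T_0(a,b,c):=T(a,b,c)-abc\wedge\one,
\]
and $T_0(A)\subseteq\Lambda^2(A)$ is the span of all $T_0(a,b,c)$.

\section{The components of a $2$-cochain}\label{sec1}

This section introduces the objects occurring in the theorem. Let
$\mu\colon A\otimes A\to A$ be the multiplication and
$I_A:=S^2(A)\cap\ker\mu$. Since $A$ is commutative and $\mu(a\vee\one)=a$, we have
\[
\ker\mu=\Lambda^2(A)\oplus I_A,\qquad
A\otimes A=\Lambda^2(A)\oplus(A\vee\one)\oplus I_A .
\]

Bilinear maps $f\colon\fg\times\fg\to\fz$ correspond to linear maps
\[
\tilde f\colon A\otimes A\to\Bil(\fk,\fz),\qquad
\tilde f(a\otimes b)(x,y):=f(ax,by).
\]
The map $f$ is alternating exactly when $\tilde f$ sends $\Lambda^2(A)$ to
symmetric maps and $S^2(A)$ to alternating maps. A $2$-cochain $f$ is therefore
the same thing as a triple of linear maps
\[
\tilde f_1\colon\Lambda^2(A)\to\Sym^2(\fk,\fz),\quad
\tilde f_2\colon A\to\Alt^2(\fk,\fz),\quad
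\tilde f_3\colon I_A\to\Alt^2(\fk,\fz),
\]
where $\tilde f_1$ and $\tilde f_3$ are restrictions of $\tilde f$ and
$\tilde f_2(a):=\tilde f(a\vee\one)$. Explicitly,
\begin{equation}\label{eq:dec}
f(ax,by)=\tilde f_1(a\wedge b)(x,y)+\tilde f_2(ab)(x,y)
+\tilde f_3(a\vee b-ab\vee\one)(x,y).
\end{equation}
The three summands define the cochains $f_1,f_2,f_3$ of \cite{NW}.

We call $\beta\in\Bil(\fk,\fz)$ \emph{invariant} if
$\beta([z,x],y)+\beta(x,[z,y])=0$ for all $x,y,z\in\fk$, and we write
$\Sym^2(\fk,\fz)^\fk$ for the invariant symmetric maps. The \emph{Koszul map}
\cite[\S11]{Ko} is given by $\Gamma(\beta)(x,y,z):=\beta([x,y],z)$. The following
fact is well known (cf.\ \cite[\S\S3--4]{NW}).

\begin{lemma}\label{lem:inv}
If $\beta\in\Bil(\fk,\fz)$ is invariant, then $\Gamma(\beta)$ is alternating.
An element of $\Alt^2(\fk,\fz)$ is invariant if and only if it vanishes on
$\fk\times\fk'$.
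\end{lemma}

\begin{proof}
Invariance means $\beta([x,y],z)=\beta(x,[y,z])$. The left side vanishes for
$x=y$ and the right side for $y=z$, so $\Gamma(\beta)$ is alternating. Hence
$\beta(x,[y,z])=\Gamma(\beta)(y,z,x)=\beta([y,z],x)$. If $\beta$ is also
alternating, this forces $\beta(x,[y,z])=0$. Conversely, if an alternating map
vanishes on $\fk\times\fk'$, both terms in the invariance condition are zero.
\end{proof}

\section{The characterization of the $2$-cocycles}\label{sec2}

We can now state and prove the main theorem.

\begin{theorem}[{Cocycle conditions, \cite[Thm.~3.1]{NW}}]\label{thm:main}
A cochain $f\in C^2(\fg,\fz)$ is a cocycle if and only if
\begin{itemize}
\item[\rm(a)] $\tilde f_1$ takes values in $\Sym^2(\fk,\fz)^\fk$,
\item[\rm(b)] $\tilde f_1(t)$ vanishes on $\fk\times\fk'$ for all $t\in T_0(A)$,
\item[\rm(c)] $d_\fk(\tilde f_2(a))=\Gamma(\tilde f_1(a\wedge\one))$ for all
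$a\in A$, and
\item[\rm(d)] $\tilde f_3(t)$ vanishes on $\fk\times\fk'$ for all $t\in I_A$.
\end{itemize}
\end{theorem}

\begin{proof}
Suppose that $f$ is a cocycle. For $c=\one$, identity \eqref{eq:coc} reads
\[
f(a[z,x],by)+f(ax,b[z,y])=f(z,ab[x,y]).
\]
By linearity, every $t\in A\otimes A$ satisfies
\[
\tilde f(t)([z,x],y)+\tilde f(t)(x,[z,y])=f(z,\mu(t)[x,y]).
\]
So $\tilde f(t)$ is invariant for $t\in\ker\mu=\Lambda^2(A)\oplus I_A$. On the
first summand this is (a). On the second it is (d), by Lemma~\ref{lem:inv}.

Now let $f$ be any cochain satisfying (a) and (d). It remains to show that $f$ is
a cocycle if and only if (b) and (c) hold. Insert \eqref{eq:dec} into the left
side of \eqref{eq:coc}. By (d), $f_3$ contributes nothing. The contribution of
$f_2$ is $-d_\fk(\tilde f_2(abc))(x,y,z)$. The contribution of $f_1$ is
\[
\Gamma(\tilde f_1(ab\wedge c))(x,y,z)+\Gamma(\tilde f_1(bc\wedge a))(y,z,x)
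+\Gamma(\tilde f_1(ca\wedge b))(z,x,y),
\]
which equals $\Gamma(\tilde f_1(T(a,b,c)))(x,y,z)$ by (a) and
Lemma~\ref{lem:inv}. Thus $f$ is a cocycle if and only if
\begin{equation}\label{eq:red}
\Gamma(\tilde f_1(T(a,b,c)))=d_\fk(\tilde f_2(abc))
\qquad\text{for all } a,b,c\in A.
\end{equation}
As $T(a,\one,\one)=a\wedge\one$, the case $b=c=\one$ of \eqref{eq:red} is (c).
When (c) holds, the right side of \eqref{eq:red} is
$\Gamma(\tilde f_1(abc\wedge\one))$. Then \eqref{eq:red} says that
$\Gamma(\tilde f_1(T_0(a,b,c)))=0$ for all $a,b,c$, which is (b).
\end{proof}

\begin{remark}
The proof involves no choice of bases or complements. It is valid without change
over any commutative ground ring in which $2$ is invertible.
\end{remark}

To pass to homology, let
$\partial(x\wedge y\wedge z):=[x,y]\wedge z+[y,z]\wedge x+[z,x]\wedge y$ be the
boundary operator of a Lie algebra, and $B_2(\fg):=\partial(\Lambda^3(\fg))$.
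The decomposition \eqref{eq:dec} corresponds to the identification
\begin{align*}
\Lambda^2(\fg)&\cong(\Lambda^2(A)\otimes S^2(\fk))\oplus(A\otimes\Lambda^2(\fk))
\oplus(I_A\otimes\Lambda^2(\fk)),\\
ax\wedge by&\mapsto a\wedge b\otimes x\vee y+ab\otimes x\wedge y
+(a\vee b-ab\vee\one)\otimes x\wedge y.
\end{align*}

\begin{corollary}[{\cite[Thm.~2.4]{NW}}]
Let $W$ be the span of all elements
$a\wedge\one\otimes[x,y]\vee z+a\otimes\partial(x\wedge y\wedge z)$ with $a\in A$
and $x,y,z\in\fk$. Then
\[
B_2(\fg)=\Lambda^2(A)\otimes\fk.S^2(\fk)+T_0(A)\otimes(\fk\vee\fk')+W
+I_A\otimes(\fk\wedge\fk').
\]
\end{corollary}

\begin{proof}
A linear functional on $\Lambda^2(\fg)$ annihilates $B_2(\fg)$ if and only if it
is a cocycle. It annihilates the four summands on the right if and only if it
satisfies (a), (b), (c) and (d), respectively. So both sides have the same
annihilator.
\end{proof}

\section{The exact sequence for the second cohomology}\label{sec3}

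In this section we pass from cocycles to cohomology classes. We use the standard
presentation of the K\"ahler differentials (cf.\ \cite[Prop.~1.1.10]{Lo}):
\[
\Omega^1(A)=(A\otimes A)/R,\qquad
R:=\spann\{ab\otimes c+ac\otimes b-a\otimes bc: a,b,c\in A\}.
\]
The class of $a\otimes b$ is written $a\,d_Ab$. Thus
$d_A(ab)=a\,d_Ab+b\,d_Aa$ and $a\,d_A\one=0$.

\begin{lemma}[{\cite[Lemma~1.1]{NW}}]\label{lem:omega}
The linear map $\gamma_A\colon\Lambda^2(A)\to\Omega^1(A)$,
$a\wedge b\mapsto a\,d_Ab-b\,d_Aa$, is onto and has kernel $T_0(A)$.
\end{lemma}

\begin{proof}
The formula $\rho(a\otimes b):=a\wedge b+\one\wedge ab$ defines a projection of
$A\otimes A$ onto $\Lambda^2(A)$, and $\gamma_A(\rho(a\otimes b))=2a\,d_Ab$.
Hence $\gamma_A$ is onto and its kernel is $\rho(R)$. Finally,
$\rho(ab\otimes c+ac\otimes b-a\otimes bc)=T_0(a,b,c)$.
\end{proof}

Put $Z^3(\fk,\fz)_\Gamma:=\Gamma(\Sym^2(\fk,\fz)^\fk)$ and
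$B^3(\fk,\fz)_\Gamma:=Z^3(\fk,\fz)_\Gamma\cap B^3(\fk,\fz)$, and let
\[
L:=\{\alpha\in\Lin(\Omega^1(A),Z^3(\fk,\fz)_\Gamma):
\alpha(d_A(A))\subseteq B^3(\fk,\fz)_\Gamma\}.
\]
For a cocycle $f$, conditions (a), (b) and Lemma~\ref{lem:omega} provide a unique
linear map $f^\flat\colon\Omega^1(A)\to Z^3(\fk,\fz)_\Gamma$ with
$f^\flat\circ\gamma_A=\Gamma\circ\tilde f_1$. By (c),
\begin{equation}\label{eq:flat}
f^\flat(d_Aa)=-\Gamma(\tilde f_1(a\wedge\one))=-d_\fk(\tilde f_2(a)),
\end{equation}
so $f^\flat\in L$.

The quotient $\fg/\fg'=A\otimes(\fk/\fk')$ is an abelian current algebra, so
$H^2(\fg/\fg',\fz)=C^2(\fg/\fg',\fz)$. Let $H^2(\fg/\fg',\fz)_{1,3}$ be the
subspace of those cochains whose second component is zero.

\begin{theorem}[{Exact sequence, \cite[Thm.~4.2]{NW}}]\label{thm:seq}
There is an exact sequence
\[
0\to H^2(\fg/\fg',\fz)_{1,3}\oplus\Lin(A,H^2(\fk,\fz))
\xrightarrow{\ \Phi\ }H^2(\fg,\fz)\xrightarrow{\ \Psi\ }L\to0 .
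\]
Here $\Psi([f])=f^\flat$. The map $\Phi$ is the pull-back on the first summand,
and on the second it is induced by $\tilde f_2\mapsto f_2$ for
$\tilde f_2\in\Lin(A,Z^2(\fk,\fz))$.
\end{theorem}

\begin{proof}
We first show that $f\mapsto f^\flat$ maps $Z^2(\fg,\fz)$ onto $L$. Given
$\alpha\in L$, choose linear maps $\sigma\colon\Omega^1(A)\to\Sym^2(\fk,\fz)^\fk$
and $\eta\colon A\to\Alt^2(\fk,\fz)$ with $\Gamma\circ\sigma=\alpha$ and
$d_\fk\circ\eta=-\alpha\circ d_A$. The triple $(\sigma\circ\gamma_A,\eta,0)$
satisfies (a)--(d), so it defines a cocycle $f$, and $f^\flat=\alpha$.

By Theorem~\ref{thm:main}, a cochain $f$ is a cocycle with $f^\flat=0$ exactly
when all values of $\tilde f_1$ and $\tilde f_3$ vanish on $\fk\times\fk'$ and all
values of $\tilde f_2$ are cocycles. The first requirement says that $f_1+f_3$
is pulled back from $\fg/\fg'$. So the kernel of $f\mapsto f^\flat$ is
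\[
H^2(\fg/\fg',\fz)_{1,3}\oplus\Lin(A,Z^2(\fk,\fz)).
\]

For a linear map $\ell\colon\fg\to\fz$, put $\ell_a(x):=\ell(ax)$. Then
$d_\fg\ell(ax,by)=d_\fk\ell_{ab}(x,y)$, so $d_\fg\ell$ is given by the triple
$(0,\,a\mapsto d_\fk\ell_a,\,0)$. Since every linear map $A\to B^2(\fk,\fz)$ lifts
to $C^1(\fk,\fz)$, the coboundaries form the subspace $\Lin(A,B^2(\fk,\fz))$ of
the second summand. Dividing by this subspace gives the sequence.
\end{proof}

A cocycle $f=f_1+f_2$ is called \emph{coupled} if $f_1$ is not a cocycle.

\begin{corollary}[{\cite[Thm.~3.7]{NW}}]
For $\fz\neq0$, coupled $\fz$-valued cocycles exist on $\fg$ if and only if
$d_A(A)\neq0$ and $B^3(\fk,\K)_\Gamma\neq0$.
\end{corollary}

\begin{proof}
Let $f=f_1+f_2$ be a cocycle. Theorem~\ref{thm:main}, applied to $f_1$, and
\eqref{eq:flat} show that $f$ is coupled if and only if $f^\flat(d_A(A))\neq0$.
We saw above that every element of $L$ is of the form $f^\flat$ with $f_3=0$. So
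coupled cocycles exist exactly when $d_A(A)$ and $B^3(\fk,\fz)_\Gamma$ are both
non-zero. Composing with linear maps $\fz\to\K$ and $\K\to\fz$ shows that
$B^3(\fk,\fz)_\Gamma\neq0$ if and only if $B^3(\fk,\K)_\Gamma\neq0$.
\end{proof}

\section{An example}\label{sec4}

We write down one coupled cocycle, using the split oscillator algebra $\fk$ of
\cite[\S5.1]{NW}. It has a basis $h,p,q,e$, with $e$ central and
\[
[h,p]=p,\qquad [h,q]=-q,\qquad [p,q]=e.
\]
Let $\kappa$ be the symmetric form with $\kappa(p,q)=\kappa(h,e)=1$, and let
$\omega$ be the alternating form with $\omega(h,e)=1$. Both are zero on all other
unordered pairs of basis vectors. Then $\Gamma(\kappa)$ and $d_\fk\omega$ both
equal the alternating $3$-form that is $1$ on $(h,p,q)$ and vanishes whenever an
argument is $e$. In particular, $\kappa$ is invariant.

Take $A=\K[t]$ and $\fz=\K$. The construction in the proof of
Theorem~\ref{thm:seq}, with $\sigma(a\,d_Ab)=a(0)b'(0)\kappa$ and
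$\eta(a)=-a'(0)\omega$, gives the cocycle
\[
f(ax,by)=\big(a(0)b'(0)-a'(0)b(0)\big)\kappa(x,y)-(ab)'(0)\,\omega(x,y).
\]
For $(ax,by,cz)=(th,p,q)$, the left side of \eqref{eq:coc} is $-1$ for $f_1$ and
$1$ for $f_2$. So $f$ is coupled.

According to \cite[Thm.~1]{Zu10}, if the characteristic is not $2$ or $3$ and
$\fk$ or $A$ is finite-dimensional, then every cocycle is a sum of cocycles of the
form $\alpha(a,b)\varphi(x,y)$, each having one symmetric and one alternating
factor. The terms with $\varphi$ symmetric would add up to $f_1$, which would then
be a cocycle. The example shows that this statement does not hold for
general~$\fk$.

\end{document}
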